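\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Van}{\textsc{Vanishing}}
\DeclareMathOperator{\Ima}{Im}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title{Computability of the robust homology of interlevel sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the well groups of a map to $\R^n$ can be computed. These groups consist of the homology classes that are carried by a given level set or interlevel set of every $r$-perturbation of the map. For $n=1$ they are read off the block decomposition of interlevel-sets persistence. For $n\geq 2$ there is no such decomposition, and the problem is undecidable in degree zero. We prove that in every degree $k\geq 2$, over every field of positive characteristic, well groups are computable for all semialgebraic inputs, with no restriction on the dimensions. The proof replaces perturbations by maps into spaces with finite homotopy groups. For level sets with $n\geq 2$ we also classify the remaining cases, with one exception. In positive characteristic and degree $k\geq2$, deciding vanishing is NP-complete in each large enough fixed dimension. In characteristic zero and degree $k\geq 2$, a cap product gives the well group if $n$ and $k$ are even, and otherwise the problem is as hard as Hilbert's tenth problem over $\Q$. In degree one it is undecidable in characteristic zero, already for maps from $4$-dimensional complexes to the plane.
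\end{abstract}

\maketitle

\section{Introduction}

A barcode does two things for a function. It summarizes the homology of its level sets, and it certifies which part of that homology cannot be destroyed by noise. The second role is what makes it usable on data.

For real-valued functions both roles are well understood. The homology of the preimages of intervals forms an exact persistence bimodule. Cochoy and Oudot~\cite{CO} proved that pointwise finite-dimensional exact bimodules are direct sums of block modules, extending the discrete results of~\cite{BEMP,CdSM}, and this decomposition is stable~\cite{Bj,BL}. Bendich, Edelsbrunner, Morozov and Patel~\cite{BEMP} showed that a class is carried by $h^{-1}([a,b])$ for every $h$ within distance $r$ of $f$ as soon as it is so for $h=f+r$ and $h=f-r$. The robust classes can thus be read off the blocks.

Maps to $\R^n$ with $n\geq 2$ behave very differently. Their interlevel-sets modules contain the multiparameter sublevel-sets modules, which have no barcode~\cite{CZ}. Edelsbrunner, Morozov and Patel~\cite{EMP} discovered that the second role of the barcode survives nevertheless. The robust classes form {\em well groups}, and the radii at which they disappear form a stable {\em well diagram}. However, a well group is defined as an intersection over an infinite-dimensional space of perturbations, and it has been an open question whether it can be computed~\cite{EMP,FK2}. The evidence was discouraging: in degree zero, the problem amounts to deciding whether a system of equations has a robust solution, which Franek and Kr\v{c}\'al showed to be undecidable~\cite{FK1}.

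In this paper we show that this undecidability disappears in degrees $k\geq 2$ over fields of positive characteristic. There, well groups and well diagrams are computable for all semialgebraic maps, all polyhedral targets and all dimensions (Theorem~\ref{thm:main}). We then examine both hypotheses (Theorem~\ref{thm:class}). If both are dropped, the problem is undecidable. If only one is dropped, it is in general at least as hard as deciding the existence of rational points on varieties.

\subsubsection*{Related work.}

To our knowledge, algorithms for well groups with $n\geq 2$ were known only in special cases. Chazal, Patel and Skraba~\cite{CPS} treated vector fields, where the degree suffices. Franek and Kr\v{c}\'al~\cite{FK1} treated degree zero for domains of dimension at most $2n-3$. The closest work is their paper~\cite{FK2}. It identifies a computable subgroup of the well group of a zero set, given by a cap product, and proves that this subgroup is the whole well group in degree $m-n$ for smooth maps on $m$-manifolds with $m<2n-2$. Cap products also underlie the persistent local systems of MacPherson and Patel~\cite{MP}. Block decompositions have been extended to more parameters~\cite{LLO}, under exactness conditions that vector-valued maps do not satisfy in general.

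Our tools come from homotopy theory. The target spaces of Section~\ref{sec:removable} are variants of the fat wedges and fibrewise joins used for Lusternik--Schnirelmann category and the Schwarz genus~\cite{CLOT,Schw}. Section~\ref{sec:standard} adapts the minimal complexes of Eilenberg and Zilber~\cite{EZ}. That finite homotopy groups lead to algorithms and to uniform bounds is an idea found in Brown~\cite{Br} and in Ferry and Weinberger~\cite{FW}. Encoding quadratic equations by Whitehead products is due to \v{C}adek, Kr\v{c}\'al, Matou\v{s}ek, Vok\v{r}\'inek and Wagner~\cite{CKMVW}; see also~\cite{Man}.

\section{Main results}

We fix a field $\F$ of coefficients and write $\F_0$ for its prime field. Our data are:
\begin{itemize}
\item a continuous semialgebraic map $f:\X\to\R^n$ on a compact semialgebraic set;
\item a finite union $A\subseteq\R^n$ of closed convex polyhedra, such as a point (level sets) or a box (interlevel sets);
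\item a semialgebraic norm on $\R^n$, and its closed ball $B$ of radius $r>0$ centered at $0$.
\end{itemize}
In algorithmic statements they are given by formulas with real algebraic coefficients.

An {\em $r$-perturbation} of $f$ is a map $h=f+c$ with $c:\X\to B$ continuous. Every set $h^{-1}(A)$ lies in the compact semialgebraic set
\[
X=f^{-1}(A+B).
\]
The {\em well group} in degree $k$ is
\begin{equation}\label{eq:well}
U_k=U_k(f,A,r)=\bigcap_{h}\ \Ima\big(\check H_k(h^{-1}(A))\to H_k(X)\big),
\end{equation}
where $h$ ranges over the $r$-perturbations. As in~\cite{FK2} we use \v{C}ech homology, since $h^{-1}(A)$ need not be a polyhedron. Concretely, the image in~\eqref{eq:well} is the intersection of the images of the groups $H_k(W)$, where $W$ ranges over the closed polyhedral neighborhoods of $h^{-1}(A)$ in a triangulation of $X$ and its subdivisions. Every continuous map $X\to B$ extends to $\X$, so we only consider perturbations on $X$.

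\subsection*{Adapted triangulations}

Write $\R^n\setminus A$ as a union of open convex polyhedra $O_1,\dots,O_\ell$. For a box, $2n$ half-spaces suffice. For $J\subseteq\{1,\dots,\ell\}$ let $O_J=\bigcap_{j\in J}O_j$, with $O_\emptyset=\R^n$. The ways in which a point $x\in X$ can escape from $A$ are recorded by the simplicial complex
\[
S(x)=\{J \mid (f(x)+B)\cap O_J\neq\emptyset\}.
\]
Each condition $J\in S(x)$ is open and semialgebraic in $x$. A semialgebraic triangulation of $X$ is {\em adapted} if $S(x)$ is constant, equal to $S(\sigma)$, on the interior of each simplex $\sigma$. Adapted triangulations can be computed~\cite[Chapter~5]{BPR}. By openness, $S(\sigma')\subseteq S(\sigma)$ whenever $\sigma'$ is a face of $\sigma$.

\begin{thm}[Computability of well groups]\label{thm:main}
There is an algorithm that, given the above data, a prime $p$ and a degree $k\geq 2$, computes the well group $U_k$ over fields of characteristic $p$.

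Moreover, there is a computable integer $N$, depending only on $k$, $p$, $\ell$ and $\dim X$, with the following property. For every adapted triangulation of $X$,
\[
U_k=\bigcap_Z\ \Ima\big(H_k(Z)\to H_k(X)\big),
\]
where $Z$ ranges over the subcomplexes of the $N$-th barycentric subdivision that contain $h^{-1}(A)$ for some $r$-perturbation $h$.
\end{thm}

\subsection*{Level sets}

Suppose that $A=\{0\}$. Let $\partial X=f^{-1}(\partial B)$, let $\omega$ generate $H^n(B,\partial B;\Z)$, and let $\omega_f=f^*\omega\in H^n(X,\partial X;\Z)$. The {\em cap image} of~\cite{FK2} is the subspace $\omega_f\frown H_{n+k}(X,\partial X)$ of $H_k(X)$.

For fixed $n$, $k$ and $\F$, we call $\Van$ the following problem. The input is a finite simplicial complex with a simplexwise linear map $f$ to $\R^n$, given by rational values at the vertices. The question is whether $U_k(f,\{0\},1)=0$ for the max-norm. We call a problem {\em $\Q$-hard} if an algorithm for it would decide whether a polynomial with integer coefficients has a rational zero.

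\begin{thm}[Complexity of well groups]\label{thm:class}
Let $n\geq 2$.
\begin{enumerate}
\item[(a)] Let $k\geq 2$ and $\operatorname{char}\F>0$. For every fixed $m\geq 2(n+k)$, $\Van$ is NP-complete on complexes of dimension at most $m$.
\item[(b)] Let $k\geq 2$ and $\operatorname{char}\F=0$. If $n$ and $k$ are both even, then $U_k$ equals the cap image, so it is computable in polynomial time in each fixed dimension. Otherwise $\Van$ is $\Q$-hard.
\item[(c)] Let $k=1$, and consider complexes of dimension $2n$. If $\operatorname{char}\F=0$, then $\Van$ is undecidable. If $\operatorname{char}\F=p>0$, and $p$ is odd or $n$ is even, then $\Van$ is $\Q$-hard.
\end{enumerate}
\end{thm}

In positive degree, the only case left out is $k=1$ with $p=2$ and $n$ odd. We do not treat integer coefficients. Nor do we estimate $N$, and we make no claim that the algorithm of Theorem~\ref{thm:main} is practical.

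\subsection*{Proof outline}

\begin{itemize}
\item In Section~\ref{sec:removable} we dualize. The well group is the annihilator of the cohomology classes that vanish near some $h^{-1}(A)$. We encode such a class {\em together with} its perturbation as one map from $X$ to a family of spaces $T(S)$.
\item In Section~\ref{sec:standard} we observe that these spaces have finite homotopy groups when $k\geq2$ and the characteristic is positive. This fails for the spheres that classify the perturbations alone. Finiteness lets us assemble every map, up to homotopy, from a fixed finite list of simplices, and Theorem~\ref{thm:main} follows.
\item In Section~\ref{sec:level} we specialize to level sets, where the cap product appears as the first obstruction to a lifting problem.
\item In Sections~\ref{sec:test} to~\ref{sec:dioph} we use the higher obstructions to encode Boolean formulas and Diophantine equations. This proves Theorem~\ref{thm:class}.
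\end{itemize}

\section{Removable classes}\label{sec:removable}

Let $G$ be an abelian group. We call a class $\varphi\in H^k(X;G)$ {\em removable} if, for some $r$-perturbation $h$, it restricts to zero on a neighborhood of $h^{-1}(A)$ in $X$.

\begin{lem}\label{lem:dual}
Over $\F_0$, the well group $U_k$ is the annihilator of the set of removable classes in $H^k(X;\F_0)$. Over $\F$, it is obtained from this subspace by extension of scalars.
\end{lem}
\begin{proof}
For a subpolyhedron $W$, the image of $H_k(W)\to H_k(X)$ is the annihilator of the kernel of $H^k(X)\to H^k(W)$, and it commutes with extension of scalars. Now intersect over all $h$ and all polyhedral neighborhoods $W$ of $h^{-1}(A)$.
\end{proof}

Multiples of removable classes are removable, but sums need not be.

\begin{exmp}
Let $n=1$, $A=\{0\}$, $r=1$ and $k\geq1$. Take a product of two $k$-spheres, with $f=0$ on it. Glue a cylinder along each of the two factors, and let $f$ run linearly to $-1$ along the first and to $1$ along the second. Let $\varphi_1,\varphi_2$ be the classes pulled back from the factors. The zero sets of $f\pm1$ are the free ends of the cylinders, so $\varphi_1$ and $\varphi_2$ are removable and $U_k=0$.

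Suppose that $\varphi_1+\varphi_2$ vanishes on a polyhedral neighborhood $W$ of some $h^{-1}(0)$. By excision it is the sum of a class vanishing on $W\cup\{h\leq0\}$ and a class vanishing on $W\cup\{h\geq0\}$. Restricting to the free ends shows that these classes are $\varphi_2$ and $\varphi_1$. Their cup product is then zero, which is false. So no single perturbation realizes the well group.
\end{exmp}

Let $(K,*)$ be an Eilenberg--MacLane complex $K(G,k)$, or a skeleton of it of dimension greater than $\dim X$, and let $\iota\in H^k(K,*;G)$ be its fundamental class. For every subpolyhedron $W$ of $X$, every class in $H^k(X,W;G)$ is of the form $g^*\iota$ with $g:(X,W)\to(K,*)$.

Let $u_0,\dots,u_\ell$ be the barycentric coordinates on $\Delta^\ell$. For a simplicial complex $S\ni\emptyset$ on the vertex set $\{1,\dots,\ell\}$, define
\[
T(S)=\big\{(z,u)\in K\times\Delta^\ell \ \big|\ \{j\geq1\mid u_j>0\}\in S,\ \text{and } z=* \text{ if } u_0>0\big\}.
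\]
Thus $T(S)$ is the union of $K\times|S|$ and of the cone over $*\times|S|$ with apex at the vertex $0$. A continuous map $\psi=(g,u):X\to K\times\Delta^\ell$ is {\em carried} if $\psi(x)\in T(S(x))$ for all $x$. In an adapted triangulation, this says that $\psi(\sigma)\subseteq T(S(\sigma))$ for each closed simplex $\sigma$.

\begin{prop}\label{prop:carried}
A class $\varphi\in H^k(X;G)$ is removable if and only if $\varphi=g^*\iota$ for some carried map $(g,u)$. Moreover, for every carried map there is an $r$-perturbation $h$ with
\begin{equation}\label{eq:inside}
h^{-1}(A)\subseteq\{x\mid u_0(x)\geq 1/(\ell+1)\}.
\end{equation}
\end{prop}
\begin{proof}
Suppose that $\varphi$ vanishes on a polyhedral neighborhood $W$ of $h^{-1}(A)$. Represent $\varphi$ by a map $g$ with $g(W)=*$. The interior of $W$ and the sets $h^{-1}(O_1),\dots,h^{-1}(O_\ell)$ form an open cover of $X$. Let $u_0,\dots,u_\ell$ be a subordinate partition of unity. If $J=\{j\geq1\mid u_j(x)>0\}$, then $h(x)\in(f(x)+B)\cap O_J$, so $J\in S(x)$. If $u_0(x)>0$, then $g(x)=*$. Hence $(g,u)$ is carried.

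Conversely, let $(g,u)$ be carried, and put
\[
J(x)=\{j\geq1\mid u_j(x)\geq1/(\ell+1)\}\in S(x).
\]
For each $x$ choose $c_x\in B$ with $f(x)+c_x\in O_{J(x)}$. For all $x'$ in some neighborhood $V_x$ of $x$, we have $J(x')\subseteq J(x)$ and $f(x')+c_x\in O_{J(x)}\subseteq O_{J(x')}$. Average the constants $c_x$ with a partition of unity subordinate to a finite subcover of $\{V_x\}$. By convexity, we obtain a continuous map $c:X\to B$ such that $h=f+c$ satisfies $h(x)\in O_{J(x)}$ for all $x$.

If $h(x)\in A$, then $J(x)=\emptyset$, so $u_0(x)\geq1/(\ell+1)$. This proves~\eqref{eq:inside}. The map $g$ is constant on the neighborhood $\{u_0>0\}$ of $h^{-1}(A)$, so $g^*\iota$ is removable.
\end{proof}

\section{Standard simplices}\label{sec:standard}

In this section $G=\F_p$, $k\geq2$ and $m=\max(k,\dim X)$. We take for $K$ the $(m+2)$-skeleton of the simplicial set $K(\F_p,k)$, whose $d$-simplices are the $k$-cocycles on $\Delta^d$. It is a finite complex, and its cells other than $*$ have dimension at least $k$. We fix a triangulation of $K\times\Delta^\ell$ in which all the $T(S)$ are subcomplexes.

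\begin{lem}\label{lem:finite}
Every $T(S)$ is simply connected, and $\pi_d(T(S))$ is finite for $d\leq m$.
\end{lem}
\begin{proof}
If $S=\{\emptyset\}$, then $T(S)$ is a point. Otherwise, collapsing the cone gives a homotopy equivalence from $T(S)$ to $(K\times|S|)/(*\times|S|)$. The cells of this quotient other than the base point have dimension at least $2$, so it is simply connected.

We use two theorems of Serre~\cite{Se}. First, the reduced integral homology groups of $K(\F_p,k)$ are finite. By the K\"unneth formula, $\tilde H_d(T(S);\Z)$ is then finite for $d\leq m+1$. Second, a simply connected space whose reduced integral homology is finite up to some degree has finite homotopy groups up to that degree.
\end{proof}

For a simply connected finite complex, the homotopy groups can be computed~\cite{Br}, and one can decide whether a given piecewise linear map from a sphere is null-homotopic~\cite{FV}. Below, simplices have ordered vertices, and their faces are parametrized in the order-preserving way.

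\begin{lem}\label{lem:list}
From $k,p,\ell,m$ one can compute finite sets $Y_0,\dots,Y_m$, where $Y_d$ consists of piecewise linear maps $\Delta^d\to K\times\Delta^\ell$, with the following property. For every $S$, every continuous map $\theta:\Delta^d\to T(S)$ whose restrictions to the facets belong to $Y_{d-1}$ is homotopic in $T(S)$, relative to $\partial\Delta^d$, to a member of $Y_d$.
\end{lem}
\begin{proof}
Let $Y_0$ consist of the apex, which lies in every $T(S)$. Since each $T(S)$ is connected, the property holds for $d=0$.

Suppose that $Y_{d-1}$ is known. There are finitely many pairs formed by a complex $S$ and a map $\partial\Delta^d\to T(S)$ whose facets belong to $Y_{d-1}$. For each pair, decide whether the map extends to $\Delta^d$ within $T(S)$. If it does, then its extensions fall into exactly $|\pi_d(T(S))|$ homotopy classes relative to the boundary, a finite and computable number by Lemma~\ref{lem:finite}. Every class contains a piecewise linear map with rational data. Two extensions lie in the same class if and only if the sphere they form is null-homotopic, which is decidable. So we can enumerate extensions until we have one in each class. Let $Y_d$ be the set of all the representatives found.
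\end{proof}

Fix an adapted triangulation of $X$ and an order on its vertices. Call a carried map {\em standard} if its restriction to each $d$-simplex belongs to $Y_d$.

\begin{lem}\label{lem:standard}
Every carried map is homotopic, through carried maps, to a standard one.
\end{lem}
\begin{proof}
Suppose that $\psi$ is standard on the $(d-1)$-skeleton. On each $d$-simplex $\sigma$, Lemma~\ref{lem:list} deforms $\psi$ within $T(S(\sigma))$, relative to $\partial\sigma$, to a member of $Y_d$. Extend this homotopy over the higher simplices $\sigma'$, in order of dimension, using the retraction of $\sigma'\times[0,1]$ onto $(\sigma'\times0)\cup(\partial\sigma'\times[0,1])$. The extension stays in $T(S(\sigma'))$, because this space contains the spaces assigned to the faces of $\sigma'$. We conclude by induction on $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute an adapted triangulation and the sets $Y_d$. List the finitely many standard maps $(g,u)$, and compute $g^*\iota$ for each. By Proposition~\ref{prop:carried} and Lemma~\ref{lem:standard}, the classes obtained are exactly the removable ones. Lemma~\ref{lem:dual} then gives $U_k$ by linear algebra.

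Choose $N$ such that, for every $d\leq m$ and $\theta\in Y_d$, the function $u_0\circ\theta$ varies by less than $1/(\ell+1)$ on each simplex of the $N$-th barycentric subdivision of $\Delta^d$. Let $\varphi$ be removable, and let $(g,u)$ be a standard map with $g^*\iota=\varphi$. Let $Z$ be the union of the closed simplices of the $N$-th subdivision of $X$ that meet $\{u_0\geq1/(\ell+1)\}$. By~\eqref{eq:inside}, $Z$ contains some $h^{-1}(A)$. Since $u_0>0$ on $Z$, the class $\varphi$ vanishes on $Z$. So the intersection in the statement is annihilated by every removable class, and it is contained in $U_k$.

Conversely, a subcomplex $Z\supseteq h^{-1}(A)$ is a deformation retract of a polyhedral neighborhood of $h^{-1}(A)$. Hence the image of $H_k(Z)$ contains $U_k$.
\end{proof}

\section{Level sets and the cap product}\label{sec:level}

From now until Section~\ref{sec:dioph} we assume that $A=\{0\}$, $n\geq2$ and $k\geq1$. We write
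\[
q=n+k-1>k.
\]
We let $K$ be a full Eilenberg--MacLane complex $K(G,k)$, and we put
\[
T=(K\times\partial B)\cup(*\times B)\subseteq K\times B.
\]
A map $\psi=(g,u):X\to T$ is {\em admissible} if $u=f$ on $\partial X$.

\begin{lem}\label{lem:admissible}
A class $\varphi\in H^k(X;G)$ is removable if and only if $\varphi=g^*\iota$ for some admissible map $(g,u)$.
\end{lem}
\begin{proof}
Given an admissible map, let $h=f+u$. At a zero of $h$ we have $u=-f$. This is impossible on $\partial X$, where $u=f\neq0$. So the zeros of $h$ lie in the open set $\{|u|<r\}$, on which $g=*$.

Conversely, let $\varphi$ vanish on a polyhedral neighborhood $W$ of $h^{-1}(0)$, and represent it by $g$ with $g(W)=*$. Replace $h$ by $(1-\varepsilon)h+\varepsilon f$ with $\varepsilon>0$ small. The zeros remain in the interior of $W$, and now $|h-f|<r$. In particular, on $\partial X$ the segment from $f$ to $h$ avoids $0$.

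Let $u$ be the composite of $\lambda h$ with the radial retraction $\R^n\to B$. For $\lambda$ large, $u$ maps both $X\setminus W$ and $\partial X$ to $\partial B$. So $(g,u)$ takes its values in $T$, and $u|_{\partial X}$ is homotopic to $f|_{\partial X}$ in $\partial B$. With $g$ kept fixed, this is a homotopy of maps $\partial X\to K\times\partial B\subseteq T$. Extending it over $X$ yields an admissible map with the same class $g^*\iota$.
\end{proof}

Let $\Phi$ be the homotopy fiber of the projection $T\to K$. The space $T$ is the homotopy pushout of $K\times\partial B\leftarrow *\times\partial B\to *\times B$. Homotopy fibers over $K$ commute with homotopy pushouts (see~\cite{CLOT}), so
\begin{equation}\label{eq:fiber}
\Phi\simeq\Omega K*\partial B\simeq\Sigma^nK(G,k-1).
\end{equation}
We use three consequences.
\begin{itemize}
\item The map $\pi_j(\Phi)\to\pi_j(T)$ is an isomorphism for $j>k$.
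\item Since $\Phi$ is a suspension, cup products of classes of positive degree vanish in $\Phi$.
\item If $k\geq2$, then $T$ is simply connected and the pair $(K\times B,T)=(K,*)\times(B,\partial B)$ is $q$-connected. The Hurewicz theorem gives
\begin{equation}\label{eq:hurewicz}
\pi_q(T)\cong\pi_{q+1}(K\times B,T)\cong H_{q+1}(K\times B,T;\Z)\cong G,
\end{equation}
where the last isomorphism is evaluation of the class $\iota\times\omega$.
\end{itemize}
If $(g,u):X\to K\times B$ satisfies $u=f$ on $\partial X$, then $u$ is homotopic to $f$ relative to $\partial X$. The pullback of $\iota\times\omega$ to $H^{q+1}(X,\partial X;G)$ is therefore $g^*\iota\smile\omega_f$. It vanishes if the map takes its values in $T$.

\begin{prop}\label{prop:cap}
Let $k\geq2$. The well group $U_k$ contains the cap image. They are equal if $\dim X\leq n+k$, and also if $\operatorname{char}\F=0$ and $n,k$ are even.
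\end{prop}
\begin{proof}
Take $G=\F_0$. The annihilator of the cap image is the set of classes $\varphi$ with $\varphi\smile\omega_f=0$. By Lemma~\ref{lem:admissible} and the preceding remark, it contains the removable classes. This gives the inclusion, which is due to~\cite{FK2}.

Conversely, let $\varphi=g^*\iota$ satisfy $\varphi\smile\omega_f=0$. We try to deform $(g,f):X\to K\times B$ into $T$ relative to $\partial X$. The obstructions lie in the groups $H^j(X,\partial X;\pi_{j-1}(\Phi))$ with $j\geq q+1$. By~\eqref{eq:hurewicz}, the first one is $\varphi\smile\omega_f=0$.

If $\dim X\leq q+1$, there are no others. If $G=\Q$ and $n,k$ are even, then $K(\Q,k-1)$ is a rational sphere. By~\eqref{eq:fiber}, $\Phi$ is a rational sphere of odd dimension $q$, hence a $K(\Q,q)$, and again there are no others. In both cases $\varphi$ is removable.
\end{proof}

This proves the first assertion of Theorem~\ref{thm:class}(b).

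\section{Test complexes}\label{sec:test}

We now take the max-norm and $r=1$, so that $B=[-1,1]^n$. We take $G=\F_0$, except that $G=\Z$ when $k=1$ and $\operatorname{char}\F=0$. Let
\[
X_0=(S^k\times\partial B)\cup(*\times B),
\]
with base point $(*,0)$, and let $f$ be the projection to $B$. Collapsing $*\times B$ shows that $X_0\simeq S^k\vee S^q$. We use the following classes:
\begin{itemize}
\item $\varphi_0\in H^k(X_0;G)$, pulled back from the generator of $H^k(S^k;\Z)$;
\item $\alpha\in\pi_k(X_0)$, the class of a sphere $S^k\times\{b\}$ with $b\in\partial B$;
\item $w\in\pi_q(X_0)$, the attaching map of the top cell of $S^k\times B$.
\end{itemize}

A {\em test complex} is a finite complex $X$ obtained from $X_0$ by wedging on $q$-spheres $e_1,\dots,e_s$ at the base point and then attaching cells of dimension greater than $q$. We triangulate $X_0$ so that $f$ is simplexwise linear, we attach the cells as simplicial mapping cones, and we set $f=0$ at all new vertices. Then $f^{-1}(B)=X$ and $\partial X=S^k\times\partial B$.

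Call a map $\psi=(g,u):X_0\to T$ {\em normalized} if it is admissible and $g^*\iota=\varphi_0$. One such map is the restriction of $g_0\times\mathrm{id}_B$, where $g_0:S^k\to K$ represents the generator.

\begin{lem}\label{lem:test}
A test complex has $U_k=0$ if and only if some normalized map extends to a map $X\to T$.
\end{lem}
\begin{proof}
Since $q>k$, restriction to $X_0$ is an isomorphism on $H^k$, so $H^k(X;\F_0)$ is a line. By Lemma~\ref{lem:dual}, $U_k=0$ if and only if its generator is removable. When $k=1$, an integral class vanishes on a polyhedron if and only if it vanishes rationally, because $H^1(\,\cdot\,;\Z)$ is torsion-free. This accounts for the case $G=\Z$. Now apply Lemma~\ref{lem:admissible}, noting that $\partial X\subseteq X_0$.
\end{proof}

\begin{lem}\label{lem:w}
If $k\geq2$, then every normalized map sends $w$ to $\pm1\in G\cong\pi_q(T)$.
\end{lem}
\begin{proof}
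Since $\pi_q(K\times B)=0$, the map extends to a map $S^k\times B\to K\times B$. By~\eqref{eq:hurewicz}, the image of $w$ is the value of the pullback of $\iota\times\omega$ on the fundamental class of $(S^k\times B,S^k\times\partial B)$. This pullback is $\varphi_0\smile\omega_f$, whose value is $\pm1$.
\end{proof}

When $k=1$, we write $G$ multiplicatively, with generator $\tau$, and we let $I\subset\Z[G]$ be the augmentation ideal.

\begin{lem}\label{lem:w1}
If $k=1$, then the universal cover of $T$ is homotopy equivalent to a wedge of $n$-spheres, and $\pi_n(T)\cong I$ as a $\Z[G]$-module. The images of $w$ under normalized maps are exactly the elements $(\tau-1)a$, where $a\in\Z[G]$ has augmentation $1$.
\end{lem}
\begin{proof}
The universal cover of $T$ is $(\tilde K\times\partial B)\cup(G\times B)$. Collapse the contractible factor $\tilde K$. This gives an equivariant map, which is a homotopy equivalence, onto the union of copies of $B$ indexed by $G$ and glued along their common boundary. That union is a wedge of $n$-spheres, and its $n$-cycles are the elements of $I$.

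The universal cover of $X_0$ is $(\R\times\partial B)\cup(\Z\times B)$, and $w$ lifts to the boundary of $[0,1]\times B$. Lift a normalized map and compose it with the collapse. On $\R\times\partial B$ the result is the projection to $\partial B$. So it sends $0\times B$ to a relative cycle $a\in\Z[G]$ of augmentation $1$, and it sends $1\times B$ to $\tau a$. With the appropriate orientation, $w$ is sent to $(\tau-1)a$.

Finally, we can modify the map in the interior of $*\times B$ by any element of $\pi_n(T)=I$. This keeps it normalized and adds that element to $a$.
\end{proof}

\section{Boolean formulas}\label{sec:sat}

In this section $k\geq2$ and $G=\F_p$. We prove Theorem~\ref{thm:class}(a).

\subsection*{Membership in NP}

Take for the $O_j$ the $2n$ half-spaces $\{\pm y_i>0\}$. Then $S(x)$ depends only on the signs of the numbers $f_i(x)\pm1$. For fixed $n$ and $m$, cutting each simplex by the corresponding hyperplanes and subdividing barycentrically gives an adapted triangulation of polynomial size.

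The sets $Y_d$ of Lemma~\ref{lem:list} are fixed finite tables. So are the values, on the members of $Y_k$, of a fixed singular cocycle representing $\iota$. A standard map is thus an object of polynomial size, which can be checked in polynomial time and from which the cocycle $g^*\iota$ is read off. We have $U_k=0$ if and only if the removable classes span $H^k(X;\F_p)$. A list of at most $\dim H^k(X;\F_p)$ standard maps certifies this.

\subsection*{Hardness}

We reduce from positive one-in-three satisfiability, which is NP-complete~\cite{Sch}. An instance is a family of three-element subsets of $\{1,\dots,s\}$, called clauses. A solution is a subset $\Lambda$ that meets each clause in exactly one element.

Let $M_i$ be the Moore space obtained from the sphere $e_i$ by attaching a $(q+1)$-cell with degree $p$. Let $M\subseteq M_1\times\dots\times M_s$ be the union of the wedge of the $M_i$ and of the products $M_i\times M_j$, for all pairs $i\neq j$ that lie in a common clause. Form $X$ from $X_0\vee M$ by attaching, for each clause $\{a,b,c\}$, a $(q+1)$-cell along
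\begin{equation}\label{eq:clause}
e_a+e_b+e_c-w.
\end{equation}
This is a test complex of dimension $2q+2=2(n+k)$. It is assembled from polynomially many pieces of bounded size.

\begin{prop}\label{prop:sat}
The instance has a solution if and only if $U_k=0$.
\end{prop}
\begin{proof}
Let $\Lambda$ be a solution and let $\psi$ be any normalized map. No two elements of $\Lambda$ share a clause. So sending the coordinates outside $\Lambda$ to the base point retracts $M$ onto $\bigvee_{i\in\Lambda}M_i$. Since $\psi_*w$ has order $p$, each $M_i$ with $i\in\Lambda$ has a map to $T$ that sends $e_i$ to $\psi_*w$. This extends $\psi$ to $X_0\vee M$. Every class~\eqref{eq:clause} is sent to zero, so $\psi$ extends to $X$. By Lemma~\ref{lem:test}, $U_k=0$.

Conversely, let $\psi:X\to T$ extend a normalized map, and let $\xi_i=\psi_*e_i\in\pi_q(T)=\F_p$. By Lemma~\ref{lem:w}, $\xi_a+\xi_b+\xi_c\neq0$ for each clause. It remains to show that $\xi_i\xi_j=0$ when $i\neq j$ share a clause, for then $\{i\mid\xi_i\neq0\}$ is a solution.

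The product $M_i\times M_j$ is $k$-connected, so the restriction of $\psi$ to it lifts to $\Phi$. Let $z\in H^q(\Phi;\F_p)$ be the fundamental class. It pulls back to $\xi_iz_i+\xi_jz_j$, where $z_i$ generates $H^q(M_i;\F_p)$. Let $\beta$ be the Bockstein. We have $z\smile\beta z=0$ in the suspension $\Phi$, and $z_i\smile\beta z_i=0$ for dimension reasons. Therefore
\[
\xi_i\xi_j\,(z_i\smile\beta z_j+z_j\smile\beta z_i)=0\quad\text{in } H^{2q+1}(M_i\times M_j;\F_p).
\]
The two terms in parentheses are nonzero and lie in different K\"unneth summands. Hence $\xi_i\xi_j=0$.
\end{proof}

\section{Diophantine equations}\label{sec:dioph}

We now prove the remaining assertions of Theorem~\ref{thm:class}. By adding variables and homogenizing, any system of polynomial equations with integer coefficients can be written as
\begin{equation}\label{eq:system}
\sum_{0\leq i,j\leq s}c^\nu_{ij}\,t_it_j=0\quad\text{for all }\nu,\qquad t_0=1,
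\end{equation}
with $c^\nu_{ij}\in\Z$, without affecting its solvability in any subring of $\Q$. In $X_0\vee e_1\vee\dots\vee e_s$ we put $e_0=w$. Brackets denote Whitehead products. All the attaching maps below are explicit, so the resulting test complexes can be triangulated algorithmically.

\subsection*{Degree at least two}

Let $k\geq2$ and $G=\Q$, with $n$ and $k$ not both even. Define
\[
\langle x,y\rangle=\begin{cases}[x,y]&\text{if $n+k$ is odd,}\\ [[\alpha,x],y]&\text{if $n$ and $k$ are odd.}\end{cases}
\]
Form a test complex by attaching a cell along $\sum c^\nu_{ij}\langle e_i,e_j\rangle$ for each $\nu$.

\begin{prop}\label{prop:rational}
The system~\eqref{eq:system} has a rational solution if and only if $U_k=0$.
\end{prop}
\begin{proof}
The space $T$ is simply connected and its reduced integral homology groups are $\Q$-vector spaces. So its homotopy groups are $\Q$-vector spaces too. Let $\psi$ be a normalized map. By Lemma~\ref{lem:w}, $y=\psi_*w$ spans $\pi_q(T)$. We claim that $\psi_*\langle w,w\rangle\neq0$.

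Suppose that $n+k$ is odd, so that $q$ is even. If $[y,y]=0$, then $(y,y):S^q\vee S^q\to\Phi$ extends to $S^q\times S^q$. A suitable class in $H^q(\Phi;\Q)$ pulls back to the sum of the two generators, whose square is nonzero. This is impossible, since $\Phi$ is a suspension.

Suppose that $n$ and $k$ are odd. Then $K$ is a rational $k$-sphere, so $g_0\times\mathrm{id}_B$ exhibits $T$ as the rationalization of $X_0\simeq S^k\vee S^q$. By Hilton's theorem~\cite{Hi}, the homotopy groups of $T$ form a free graded Lie algebra on a generator of $\pi_k(T)=\Q$ and a generator of $\pi_q(T)=\Q$. We may take these to be $\psi_*\alpha$ and $y$. Hence $[[\psi_*\alpha,y],y]\neq0$, which proves the claim.

Up to homotopy, extending $\psi$ over the spheres means choosing rational numbers $t_i$ with $\psi_*e_i=t_iy$. The $\nu$-th attaching map is then sent to $\big(\sum c^\nu_{ij}t_it_j\big)\,\psi_*\langle w,w\rangle$. So $\psi$ extends to $X$ if and only if~\eqref{eq:system} has a rational solution. We conclude by Lemma~\ref{lem:test}.
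\end{proof}

This completes the proof of Theorem~\ref{thm:class}(b).

\subsection*{Degree one}

Let $k=1$, so that $q=n$. Put $R=\Z$ if $G=\Z$. If $G=\Z/p$, let $R=\Z_{(p)}$ be the ring of fractions with denominator prime to $p$, and assume that $p$ is odd or $n$ is even. We also write $\tau$ for the action of the loop $\alpha$ on homotopy groups. Form a test complex by attaching $2n$-cells along the classes
\begin{equation}\label{eq:cells}
[e_i,\tau e_0]-[e_0,\tau e_i]\quad(1\leq i\leq s)\qquad\text{and}\qquad\sum c^\nu_{ij}\,[e_i,\tau e_j]\quad(\text{all }\nu).
\end{equation}

\begin{prop}\label{prop:one}
The system~\eqref{eq:system} has a solution in $R$ if and only if $U_1=0$.
\end{prop}
\begin{proof}
Let $(t_i)$ be a solution in $R$. It has a common denominator $D$, with $D=1$ if $R=\Z$ and $D$ prime to $p$ otherwise. In the first case put $a=1$. In the second case write $DD'+cp=1$, and put $a=DD'+c\sum_{\gamma\in G}\gamma$. In both cases $a$ has augmentation $1$, and $(\tau-1)a=Dz$ for some $z\in I$.

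By Lemma~\ref{lem:w1}, some normalized map sends $e_0$ to $Dz$. Extend it by sending $e_i$ to $(Dt_i)z$. By bilinearity, each class in~\eqref{eq:cells} is sent to an integer multiple of $[z,\tau z]$, and that integer is zero. So the map extends to $X$, and $U_1=0$ by Lemma~\ref{lem:test}.

Conversely, let $\psi:X\to T$ extend a normalized map. Put $y=\psi_*e_0$ and $x_i=\psi_*e_i$, which are elements of $I$. By Lemma~\ref{lem:w1}, the image of $y$ generates $I/I^2\cong G$. In particular $y\neq0$. By Hilton's theorem~\cite{Hi}, applied to the universal cover, the Whitehead product embeds the symmetric square of $I_\Q=I\otimes\Q$ (for $n$ even), or its exterior square (for $n$ odd), in $\pi_{2n-1}(T)\otimes\Q$. We write this product with a dot.

We claim that $y\cdot\tau y\neq0$ and that $x_i\in\Q y$ for all $i$. If $G=\Z/2$, this is clear, because $I$ has rank one and $n$ is even. Otherwise, neither $\tau$ nor $\tau^2$ has an eigenvector in $I_\Q$. So $y$ and $\tau y$ are independent, and $y\cdot\tau y\neq0$. The first family in~\eqref{eq:cells} gives
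\begin{equation}\label{eq:prop}
x_i\cdot\tau y=y\cdot\tau x_i.
\end{equation}
Hence $x_i\cdot\tau y$ vanishes in the square of $I_\Q/\Q y$. For $n$ even this forces $x_i\in\Q y$, because a symmetric algebra has no zero divisors. For $n$ odd it gives $x_i=ty+t'\tau y$ with $t,t'\in\Q$. Substituting in~\eqref{eq:prop} yields $t'\,y\cdot\tau^2y=0$, so $t'=0$. This proves the claim.

Write $x_i=t_iy$, with $t_0=1$. The second family in~\eqref{eq:cells} shows that $(t_i)$ satisfies~\eqref{eq:system}. Let $D$ be the denominator of some $t_i$ in lowest terms. Since $t_iy\in I$ and $I$ is torsion-free, $y$ is divisible by $D$ in $I$. As $y$ generates $I/I^2$, we get $D=1$ if $G=\Z$, and $p\nmid D$ if $G=\Z/p$. Hence $t_i\in R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}(c)]
Solvability of~\eqref{eq:system} in $\Z$ is undecidable~\cite{Mat}. By Proposition~\ref{prop:one}, this settles characteristic zero.

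In characteristic $p$, we reduce solvability in $\Q$ to solvability in $\Z_{(p)}$ by a standard device. Given an integer polynomial $P$ of degree $e$, consider the polynomial equations
\[
b^e\,P(a_1/b,\dots,a_s/b)=0,\qquad bc=z^2+8p-1.
\]
A solution in $\Z_{(p)}$ has $b\neq0$, so it gives a rational zero of $P$. Conversely, take a rational zero, with common denominator $b$. Since $1-8p$ is the square of a $p$-adic integer, there is an integer $z$ such that $z^2+8p-1$ is divisible by the $p$-part of $b$. The quotient $c=(z^2+8p-1)/b$ then lies in $\Z_{(p)}$.
\end{proof}

\section{Applications}

\subsection{Well diagrams of interlevel sets}

The well diagram of~\cite{EMP} records the radii at which the dimension of the well group drops. For a real-valued function, the block decomposition describes the diagrams of all intervals at once. A finite description of the same information exists for vector-valued maps. For $a\leq b$ in $\R^n$, let $[a,b]$ denote the corresponding box.

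\begin{cor}\label{cor:diagram}
Let $k\geq2$ and $\operatorname{char}\F>0$. For every continuous semialgebraic map $f:\X\to\R^n$ on a compact semialgebraic set, the function
\[
(a,b,r)\longmapsto\dim U_k(f,[a,b],r)
\]
is semialgebraic, and a description of it can be computed. In particular, the degree-$k$ well diagram of every level set and every interlevel set of $f$ is computable.
\end{cor}
\begin{proof}
Take for the $O_j$ the $2n$ half-spaces $\{y_i<a_i\}$ and $\{y_i>b_i\}$. By Lemma~\ref{lem:dual} and Proposition~\ref{prop:carried}, the dimension of $U_k$ depends only on the homeomorphism type of $X$ together with its subsets $\{x\mid J\in S(x)\}$. These form a semialgebraic family over the space of parameters $(a,b,r)$. By Hardt's triviality theorem~\cite[Chapter~5]{BPR}, the parameter space has a finite semialgebraic partition over whose parts the family is semialgebraically trivial. Such a partition and its trivializations can be found by enumeration, since their correctness is a first-order statement over $\R$. Apply Theorem~\ref{thm:main} at one algebraic point of each part.
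\end{proof}

\subsection{Robust classes missed by the cap product}

Proposition~\ref{prop:cap} shows that, for $k\geq2$ and field coefficients, the cap image is the whole well group on every complex of dimension at most $n+k$. No smoothness or stable-range hypothesis is needed. In higher dimensions the cap image can miss everything.

\begin{cor}
Let $n,k\geq2$, and let $\F$ have positive characteristic $p\neq3$. There is a simplexwise linear map from a complex of dimension $2(n+k)$ to $\R^n$ whose cap image in degree $k$ is zero and whose well group $U_k$ is not.
\end{cor}
\begin{proof}
Apply the construction of Section~\ref{sec:sat} to the four three-element subsets of $\{1,2,3,4\}$. A solution $\Lambda$ would satisfy $3|\Lambda|=4$. So there is none, and $U_k\neq0$ by Proposition~\ref{prop:sat}.

Let $X'\subset X$ be the union of $X_0$, the Moore spaces and the clause cells. A normalized map $\psi$ extends to $X'$, by sending every $e_i$ to $\frac13\psi_*w$. Hence the product of the generator of $H^k(X)$ with $\omega_f$ vanishes in $H^{q+1}(X',\partial X)$. The other cells of $X$ have dimension at least $2q>q+1$, so this product also vanishes in $H^{q+1}(X,\partial X)$. The cap image is therefore annihilated by the generator of $H^k(X)$, and it is zero.
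\end{proof}

\end{document}
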